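# A short proof of the Fallon–Iverson construction of conference signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fallon and Iverson gave the first explicit counterexamples to Harvey Cohn's problem over prime fields, for every prime $p\ge 13$ with $p\equiv 1 \pmod 6$. We prove their theorem in full by a short elementary argument, which uses two congruences and one telescoping identity. The proof also gives a closed formula for their function. A final section shortens the proof of their other main result, on signals of order $3p$.

## 1. Introduction

Put $\omega_n=e^{2\pi i/n}$. For $f\colon\mathbb Z_n\to\mathbb C$, let $\hat f(s)=\sum_t f(t)\omega_n^{-st}$. The function $f$ is a *conference signal* if $f(0)=\hat f(0)=0$, while $|f|=1$ and $|\hat f|=\sqrt n$ away from $0$.

A *character* will mean a multiplicative character modulo a prime $p$, with value $0$ at $0$. The Gauss and Jacobi sums are
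$$G(\alpha)=\sum_{t\in\mathbb Z_p}\alpha(t)\omega_p^{-t},\qquad J(\alpha,\beta)=\sum_{t\in\mathbb Z_p}\alpha(t)\beta(1-t).$$
We use only their first properties [IR, Ch. 8]:
$$\hat\alpha=G(\alpha)\bar\alpha,\qquad |G(\alpha)|^2=p,\qquad G(\alpha)G(\beta)=J(\alpha,\beta)G(\alpha\beta). \tag{1}$$
Here $\alpha$ is nontrivial, and in the last identity so are $\beta$ and $\alpha\beta$.

By (1), every nontrivial character is a conference signal. Cohn [M, p. 202] asked whether, over a finite field, there are any others up to scalars. Choi and Siu [CS] found others over non-prime fields. Benoist [B] proved, using Floer homology, that others exist for every prime $p\ge 11$. Fallon and Iverson then gave the following explicit construction. The subscript $j$ is read modulo $3$, and $(D_uf)(t)=f(u^{-1}t)$.

**Theorem 1** ([FI, Theorem 6.1]). *Let $p\ge13$ be a prime with $p\equiv1\pmod 6$, and put $m=(p-1)/3$. Let $g$ be a primitive root modulo $p$, and let $\varphi$ be the character with $\varphi(g)=\omega_{p-1}$. Choose an integer $r$ with $1\le r<m$ and $r\ne m/2$, and put*
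$$z_j=\frac{G(\varphi^{r+(j-1)m})}{G(\varphi^{r+jm})}=\frac{J(\varphi^{r+(j-1)m},\varphi^m)}{G(\varphi^m)}.$$
*There is exactly one $\varepsilon\in\{\pm1\}$ for which the numbers*
$$y_j=\varepsilon(1+z_j)\operatorname{Im}\Bigl((1+z_{j-1})\overline{(1+z_{j+1})}\Bigr)$$
*satisfy $y_0y_1y_2>0$. For this $\varepsilon$, put $s=|y_0y_1/y_2|^{1/2}$, and define $x\in\mathbb C^{\mathbb Z_3}$ by*
$$\hat x_0=s,\qquad \hat x_1=y_1/s,\qquad \hat x_2=\bar y_0/s .$$
*Define $f\colon \mathbb Z_p\to\mathbb C$ by $f(0)=0$ and*
$$f(g^{k+3\ell})=x_k\,\omega_{p-1}^{r(k+3\ell)}\qquad(0\le k<3,\ 0\le \ell<m).$$
*Then $f$ is a multiple of a conference signal and is not a multiple of a character. Moreover,*
$$\hat f=G(\varphi^r)\bar f,\qquad D_{g^3}f=\omega_m^{-r}f,\qquad f(-t)=(-1)^rf(t).$$

### The earlier proof, and what is new

The only earlier proof I know is that of [FI, §6]. It has four parts, which we replace as follows.

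| Task | In [FI] | Here |
|---|---|---|
| Compute $\hat f$ | Bases of dilation eigenspaces and a circulant matrix of twisted Gauss periods (Theorem 6.3) | Write $f$ as a combination of three characters and apply (1) |
| Show $y_j\neq0$ and $\sum y_j=0$ | A line-and-circle argument and an expansion in real coordinates (Theorem 6.6) | Read both from identity (3) |
| Show $z_j\ne-1$ | An automorphism of $\mathbb Q(\omega_{p(p-1)})$ (Lemma 6.8(a)) | Otherwise $3$ would divide $4p$ |
| Show the $z_j$ are distinct | The prime ideal factorization of Jacobi sums, a norm estimate and a case analysis (Lemma 6.8(b)) | One Jacobi sum vanishes modulo $p$ and another does not |

The proof occupies Sections 2 and 3. Beyond (1), it needs only basic algebra, including the irreducibility of cyclotomic polynomials and the fact that a rational algebraic integer is an integer. What is new is this proof and the closed formula in Section 4.

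The construction is due to Fallon and Iverson. So is the reading of $y_j$ as $\hat x_j\overline{\hat x_{j-1}}$, for which they credit an idea of Björck. Both congruences in Section 2 are classical, and the one modulo $p$ goes back to Jacobi (see [BEW]). Lemma 2(b) also follows from Benoist's much more general Proposition 3.1 in [B], which is proved with Stickelberger's theorem and a long case analysis. The device of making an exponent divide $p-1$ appears there as the first step of [B, Lemma 4.1]. For a cubic character, no further step is needed.

## 2. Two facts about Gauss sums

**Lemma 2.** *Let $p=3m+1$ be prime. Let $\chi$ be a character of order $3$, and let $\alpha$ be a character of order greater than $3$. Then*

(a) $G(\alpha\chi)\ne-G(\alpha)$;

(b) $G(\alpha)^2\ne G(\alpha\chi)G(\alpha\chi^2)$.

*Proof.* (a) For $t\neq0$, the number $1-\chi(t)$ is divisible by $1-\omega_3$ in $\mathbb Z[\omega_3]$. Hence $G(\alpha)-G(\alpha\chi)=(1-\omega_3)\gamma$ for some algebraic integer $\gamma$. If $G(\alpha\chi)=-G(\alpha)$, taking squared moduli gives $4p=3\gamma\bar\gamma$. This is impossible, since $4p/3$ is not an algebraic integer.

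(b) Put $a=(p-1)/\operatorname{ord}(\alpha)$, so that $0<a<m$. The characters form a cyclic group of order $p-1$, so $\alpha=\theta^a$ for some generator $\theta$. (This uses the fact that every unit modulo $\operatorname{ord}(\alpha)$ lifts to a unit modulo $p-1$.) Then $\{\chi,\chi^2\}=\{\theta^m,\theta^{2m}\}$. After dividing by $G(\alpha^2)$ and using (1), we must show that
$$J(\theta^a,\theta^a)\ne J(\theta^{a+m},\theta^{a+2m}). \tag{2}$$

Let $g$ be a primitive root modulo $p$, and put $\zeta=\theta(g)$. The minimal polynomial of $\zeta$ is the cyclotomic polynomial $\Phi_{p-1}$. Since $g$ has order $p-1$, it is a root of $\Phi_{p-1}$ modulo $p$. So $\zeta\mapsto g$ defines a ring homomorphism $\mathbb Z[\zeta]\to\mathbb Z_p$. It sends $\theta(t)$ to $t$, and hence, for $u,v>0$,
$$J(\theta^u,\theta^v)\longmapsto\sum_{t\in\mathbb Z_p}t^u(1-t)^v .$$

For $0<k<2(p-1)$, the sum $\sum_t t^k$ is $-1$ if $k=p-1$ and is $0$ otherwise. So only the coefficient of $t^{p-1}=t^{3m}$ contributes on either side of (2). The left side maps to $0$, because $2a<3m$. The right side maps to $\pm\binom{2m+a}{2m-a}$, which is nonzero because $2m+a<p$. ∎

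## 3. Proof of Theorem 1

Put $\chi=\varphi^m$, $\psi_j=\varphi^r\chi^j$ and $G_j=G(\psi_j)$. Since $m\nmid 2r$, the character $\psi_j^6=\varphi^{6r}$ is nontrivial. So each $\psi_j$ has order greater than $3$. By (1), the two expressions for $z_j=G_{j-1}/G_j$ agree, and $|z_j|=1$. Clearly $z_0z_1z_2=1$. Lemma 2 says that
$$z_j\ne-1\quad\text{and}\quad z_j\ne z_{j+1}\qquad\text{for all } j.$$

**The numbers $y_j$.** If $|z|=1$, then $\overline{1+z}=\bar z(1+z)$. Substituting this in the definition of $y_j$, with $\operatorname{Im}w=(w-\bar w)/2i$, gives
$$y_j=\frac{\varepsilon(1+z_0)(1+z_1)(1+z_2)}{2i}\,\bigl(\bar z_{j+1}-\bar z_{j-1}\bigr). \tag{3}$$
Hence every $y_j$ is nonzero, and $y_0+y_1+y_2=0$.

By definition $y_j$ is a real multiple of $1+z_j$, so $y_j=z_j\bar y_j$. Multiplying these three equations shows that $y_0y_1y_2$ is real. This product is nonzero and changes sign with $\varepsilon$, so exactly one $\varepsilon$ makes it positive. Fix that $\varepsilon$.

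**The coefficients.** Write $c_j=\hat x_j$, so that $(c_0,c_1,c_2)=(s,\,y_1/s,\,\bar y_0/s)$. For every $j$,
$$c_j\bar c_{j-1}=y_j,\qquad G_jc_j=G_0\bar c_j. \tag{4}$$
The first equation is immediate for $j=0,1$. For $j=2$ it says $\overline{y_0y_1}/s^2=y_2$. The two sides have the same modulus by the choice of $s$, and the same argument because $y_0y_1y_2>0$. For $j=0,1,2$, the second equation restates, respectively, $s=\bar s$, $\ y_1=z_1\bar y_1$ and $y_0=z_0\bar y_0$.

**The function.** Fourier inversion gives $x_k=\frac13\sum_jc_j\omega_3^{jk}$. Since $\chi(g)=\omega_3$, the definition of $f$ reads
$$f=\tfrac13\,(c_0\psi_0+c_1\psi_1+c_2\psi_2). \tag{5}$$
By (1) and (4),
$$\hat f=\tfrac13\sum_jG_jc_j\bar\psi_j=G_0\bar f .$$
For $t\ne0$, by (4),
$$9|f(t)|^2=\Bigl|\sum_j c_j\chi(t)^j\Bigr|^2=\sum_j|c_j|^2+2\operatorname{Re}\Bigl(\chi(t)\sum_jy_j\Bigr)=\sum_j|c_j|^2>0 .$$
Since $f(0)=0$ and $|G_0|=\sqrt p$, these two equations show that $f$ is a multiple of a conference signal.

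Distinct characters are linearly independent and every $c_j$ is nonzero, so $f$ is not a multiple of a character. Finally, (5) gives $f(ut)=\varphi^r(u)f(t)$ whenever $u$ is a nonzero cube. Taking $u=g^{-3}$ and $u=-1$ gives the last two identities of the theorem. ∎

## 4. A closed formula

Identity (3) also shows that the signs, absolute values and square roots in Theorem 1 affect only a scalar factor.

**Corollary 3.** *The function $f$ of Theorem 1 is a nonzero multiple of*
$$\frac{\psi_0}{G_0^2-G_1G_2}+\frac{\psi_1}{G_1^2-G_2G_0}+\frac{\psi_2}{G_2^2-G_0G_1},$$
*where $\psi_j=\varphi^{r+jm}$ and $G_j=G(\psi_j)$.*

*Proof.* Put $\Delta_j=G_j^2-G_{j-1}G_{j+1}$, which is nonzero by Lemma 2(b). We have
$$\bar z_{j+1}-\bar z_{j-1}=\frac{G_{j+1}}{G_j}-\frac{G_{j-1}}{G_{j+1}}=\frac{G_{j-1}\Delta_{j+1}}{G_0G_1G_2}.$$
So (3) gives $y_j=KG_{j-1}\Delta_{j+1}$, with $K\ne0$ independent of $j$. By (4), also $y_j=c_jc_{j-1}G_{j-1}/G_0$. Hence $c_{j+1}\Delta_{j+1}=c_0c_1c_2/(KG_0)$ is a nonzero constant. Now use (5). ∎

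## 5. Signals of order $3p$

This section is independent of the previous ones and has its own notation. The underlying argument is that of [FI, §5]. We shorten it by computing the transform in one step and checking the stated coefficients directly. This removes the ellipses, the area integral and the trigonometric substitution used there.

Let $p>3$ be prime, and let $\chi_3$ and $\chi_p$ be the Legendre symbols. Put $\varepsilon=\chi_3(p)$. Put $\lambda=1$ if $p\equiv1\pmod4$, and $\lambda=-i$ if $p\equiv3\pmod 4$. Gauss's evaluation of the quadratic Gauss sum and quadratic reciprocity [IR, Chs. 5–6] give
$$\hat\chi_3=-i\sqrt3\,\chi_3,\qquad \hat\chi_p=\lambda\sqrt p\,\chi_p,\qquad \chi_p(3)=\varepsilon\lambda^2. \tag{6}$$
We write $[P]$ for $1$ if $P$ holds and $0$ otherwise. Define
$$g(x)=(p+1)x^2-4\varepsilon\sqrt p\,x+(p+1),$$
$$h(x)=\begin{cases}(4-2\varepsilon\sqrt3)x^2+(4+2\varepsilon\sqrt3),&p\equiv1\pmod 4,\\ 4x^2-4\varepsilon\sqrt3\,x+4,&p\equiv3\pmod 4.\end{cases}$$

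**Theorem 4** ([FI, Theorem 5.1]). *The polynomials $g$ and $h$ are positive on $\mathbb R$, and the equation*
$$g(x)h(x)=(x^2+1)\bigl(g(x)+h(x)\bigr)$$
*has a real solution. For any real solution $x$ and either $\delta\in\{\pm1\}$, put*
$$a=\delta\,\frac{-x+i}{\sqrt{g(x)}},\qquad b=\varepsilon i\sqrt p\,\bar a,\qquad c=\frac{1+ix}{\sqrt{h(x)}},\qquad d=\varepsilon\lambda\sqrt3\,\bar c .$$
*Then*
$$f(t)=\bigl(a+b\,[p\mid t]\bigr)\chi_3(t)+\bigl(c+d\,[3\mid t]\bigr)\chi_p(t)$$
*is a conference signal on $\mathbb Z_{3p}$, and $\hat f=\sqrt{3p}\,\bar f$.*

*Proof.* For real $x$, put $w=1+ix$. Expanding shows that
$$g(x)=|w-\varepsilon i\sqrt p\,\bar w|^2,\qquad h(x)=|w+\varepsilon\lambda\sqrt3\,\bar w|^2. \tag{7}$$
Both are positive, since in each case the two summands have different moduli.

The equation for $x$ says $R(x)=1$, where
$$R(x)=(x^2+1)\Bigl(\frac1{g(x)}+\frac1{h(x)}\Bigr).$$
If $p\equiv3\pmod4$, then $R(0)=\frac1{p+1}+\frac14<1$ and $R(\varepsilon)>\frac1{4-2\sqrt3}>1$. If $p\equiv1\pmod4$, then $R(0)$ and $\lim_{x\to\infty}R(x)$ are the two numbers $\frac1{p+1}+\frac1{4\pm2\sqrt3}$, which lie on opposite sides of $1$. In both cases a solution exists by continuity.

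We have $f(0)=0$, and every other value of $f$ is one of $\pm(a+b)$, $\pm(c+d)$, $\pm a\pm c$. Since $a=\delta iw/\sqrt{g(x)}$ and $c=w/\sqrt{h(x)}$, formula (7) gives $|a+b|=|c+d|=1$. The ratio $a/c$ is purely imaginary, so
$$|a\pm c|^2=|a|^2+|c|^2=R(x)=1.$$
Thus $|f|=1$ away from $0$.

It remains to compute $\hat f$. Write $t=pk+3\ell$ with $k\in\mathbb Z_3$ and $\ell\in\mathbb Z_p$. Then $\omega_{3p}^{-st}=\omega_3^{-sk}\omega_p^{-s\ell}$, and by (6),
$$f(t)=\varepsilon\chi_3(k)\bigl(a+b\,[\ell=0]\bigr)+\varepsilon\lambda^2\bigl(c+d\,[k=0]\bigr)\chi_p(\ell).$$
Summing over $k$ and $\ell$ separately, and using (6) and $\lambda^3=\bar\lambda$, gives
$$\hat f(s)=-\varepsilon i\sqrt3\,\bigl(b+pa\,[p\mid s]\bigr)\chi_3(s)+\varepsilon\bar\lambda\sqrt p\,\bigl(d+3c\,[3\mid s]\bigr)\chi_p(s).$$
By the definitions of $b$ and $d$, the right side equals $\sqrt{3p}\,\overline{f(s)}$. Hence $f$ is a conference signal. ∎
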